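\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gb}{\overline\Gamma}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Dynamics of automorphisms of hyperbolic groups]
{Iterated products and asymptotically periodic dynamics for automorphisms of hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every automorphism $\alpha$ of a word-hyperbolic group $\Gamma$ has a positive power all of whose orbits in $\Gamma\cup\partial\Gamma$ converge. Levitt and Lustig established this for virtually free and for one-ended groups, and left the general case open. We make no assumption on torsion.

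The proof replaces an orbit by an iterated product of correction terms in a smaller group, as Lustig and Ye do in their work on parabolic orbits in Outer space. The correction terms come from an invariant tree when there is one, and otherwise from a Morse subgroup of the mapping torus.
\end{abstract}

\maketitle

\section{Introduction}

The study of an automorphism through its action at infinity goes back to Nielsen \cite{Ni}, who analysed surface homeomorphisms by means of the periodic points of their lifts on the circle at infinity. For free groups the circle is replaced by a Cantor set, and a parallel theory has grown out of the work of Cooper \cite{Co}, Bestvina--Handel \cite{BH} and Gaboriau--Jaeger--Levitt--Lustig \cite{GJLL}. Both theories are instances of one construction: an automorphism $\alpha$ of a word-hyperbolic group $\Gamma$ extends to a homeomorphism of the compact space $\Gb=\Gamma\cup\partial\Gamma$.

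\smallskip

One says that $\alpha$ has {\em asymptotically periodic dynamics} if there is an integer $q\geq1$ such that $\alpha^{qn}(x)$ converges for every $x\in\Gb$. For a homeomorphism of a circle, a single periodic point forces this kind of behaviour. No such principle holds on a Cantor set, and it is a substantial theorem of Levitt and Lustig \cite{LL} that automorphisms of free groups have asymptotically periodic dynamics. In the same paper they take up hyperbolic groups. They settle the virtually free and the one-ended case, and they obtain further results on periods and on the orbits of group elements. The dynamics on the boundary of a general hyperbolic group with infinitely many ends was left open, and we know of no later solution.

The difficulty is present already for the free product of a surface group with a free group. An automorphism need not preserve any splitting, and the trees on which it can be represented are not locally finite. Torsion is a separate problem. The preprint \cite{OAI} constructs a hyperbolic group that is not residually finite, so that by \cite{KW} one cannot count on a torsion-free subgroup of finite index.

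\smallskip

Our starting point is the mechanism by which Lustig and Ye \cite{LY}, following Cohen and Lustig \cite{CL}, prove that quadratically growing automorphisms have parabolic orbits in Outer space. If an automorphism of a graph of groups is applied $n$ times to a word, each syllable becomes
\begin{equation}\label{syllable}
\alpha^{(n)}(u)\,\alpha^n(w)\,\alpha^{(n)}(v)^{-1},
\qquad \alpha^{(n)}(u)=u\,\alpha(u)\cdots\alpha^{n-1}(u),
\end{equation}
where $u$ and $v$ come from the correction terms of the adjacent edges. These {\em iterated products} lie in a vertex group, one level further down, and they alone determine the limit. We show that the same mechanism governs the action on $\partial\Gamma$, even when no graph of groups is preserved. The result is the following (see Theorem \ref{affine}).

\begin{thm}\label{main}
Let $\Gamma$ be any hyperbolic group and let $\alpha\in\Aut(\Gamma)$. Then there is an integer $q\geq1$ such that the sequence $\alpha^{qn}(x)$ converges in $\Gb$ for every $x\in\Gb$.
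\end{thm}

The iterated products have to be carried through the induction, and so we prove that they converge as well.

\begin{thm}\label{main-products}
For $\Gamma$ and $\alpha$ as above and $u,v\in\Gamma$, there is an integer $q\geq1$ such that
$\alpha^{(qn)}(u)\,\alpha^{qn}(w)\,\alpha^{(qn)}(v)^{-1}$ converges in $\Gb$ for every $w\in\Gamma$.
\end{thm}

Related sequences occur in \cite{LL}. Their lengths have been studied by Coulon, Hilion, Horbez and Levitt \cite{CHHL} under the name of palangres. From Theorem \ref{main} we derive:

\begin{cor}\label{entropy}
Every $\alpha$-invariant Borel probability measure on $\partial\Gamma$ is carried by the fixed set of $\alpha^q$. In particular $\alpha$ acts on $\partial\Gamma$ with zero topological entropy.
\end{cor}

The proof rests on two reduction steps. In section \ref{sec-trees} the automorphism preserves a tree with quasiconvex edge stabilizers, and the correction terms are read off from the tree. In section \ref{sec-morse} there is no tree. We assume instead that an invariant subgroup $H$ has a suspension which is Morse in the mapping torus, and we show that $\alpha$ has only finitely many limit points on $H\backslash(\partial\Gamma\smallsetminus\partial H)$. Each of them supplies a correction term in $H$.

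To apply the second step we quote the relative hyperbolicity theorem of Dahmani and Krishna \cite{DK}, and we follow their induction over free products. Our pseudo-orbits are a version of Mitra's ladders \cite{Mi}. The count in Lemma \ref{finite} is akin to the bounds on Cannon--Thurston fibres in \cite{KL} and, through its use of centres of triangles, in \cite{BHLM}. The treatment of torsion by trees of cylinders is borrowed from Guirardel and Levitt \cite{GL11,GL15}. We do not quote the theorem of \cite{LL}, and the free case is obtained along the way.

\section{Preliminaries}

\subsection{Hyperbolic groups and affine maps}

Throughout, $\Gamma$ is a hyperbolic group with a finite symmetric generating set and word metric $d$. We also fix a metric which induces the usual topology on $\Gb$. We use freely the standard facts from \cite{BrH}. In particular, a quasi-isometry of $\Gamma$ preserves, up to bounded error, geodesics, centres of possibly ideal triangles, and nearest point projections to uniformly quasiconvex sets. A quasiconvex subgroup $H$ is hyperbolic, and $H\cup\partial H$ is a closed subset of $\Gb$. There are finitely many conjugacy classes of finite subgroups of $\Gamma$, and $\mu(\Gamma)$ denotes their largest order.

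For $\alpha\in\Aut(\Gamma)$ we write
$$G=\Gamma\rtimes_\alpha\langle t\rangle,\qquad tgt^{-1}=\alpha(g),$$
for the mapping torus. The {\em height} of an element of $G$ is its image in $G/\Gamma=\Z$. The group $G$ acts on $\partial\Gamma$, with $t$ acting as $\alpha$.

\begin{defn}
An {\em affine map} with {\em linear part} $\alpha$ is a map $A(x)=\alpha(x)a$ of $\Gamma$, where $a\in\Gamma$. It extends to a homeomorphism of $\Gb$ which agrees with $\alpha$ on $\partial\Gamma$.
\end{defn}

One has $A(gx)=\alpha(g)A(x)$ for $g\in\Gamma$ and $x\in\Gb$. With $s=a^{-1}t$, the iterates are given on $\Gamma$ by
\begin{equation}\label{iterate}
A^n(x)=\alpha^n(x)\,\alpha^{n-1}(a)\cdots\alpha(a)\,a=t^nxs^{-n}.
\end{equation}
The sequence (\ref{syllable}) is the orbit of $w$ under $x\mapsto u\alpha(x)v^{-1}$. This map is affine, with linear part $x\mapsto u\alpha(x)u^{-1}$.

\begin{rem}\label{omega}
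Let $f$ be a homeomorphism of a compact metric space. The {\em limit set} of a point $x$ is the set of accumulation points of $(f^n(x))_{n\geq0}$. We recall two elementary facts.

\smallskip\noindent
(1) A finite limit set is a single periodic orbit. In that case $f^{qn}(x)$ converges whenever $q$ is a multiple of its length.

\smallskip\noindent
(2) For any $m\geq 1$, the limit set of $x$ under $f$ is finite if and only if its limit set under $f^m$ is finite.
\end{rem}

\subsection{Periodic elements}

We denote by $\Fix(\alpha)$ and $\Per(\alpha)$ the subgroups of fixed and of periodic elements of $\Gamma$.

\begin{lem}\label{per}
There is an integer $q_0\geq1$ with $\Per(\alpha)=\Fix(\alpha^{q_0})$.
\end{lem}

\begin{proof}
Hyperbolic groups are equationally Noetherian \cite{RW}: every system of equations in finitely many unknowns is equivalent to a finite subsystem. Write each $g\in\Per(\alpha)$ as a word $w_g$ in the generators, and consider the system of all equations $w_g(y_1,\dots,y_r)=g$. It follows that there is a finite subset of $\Per(\alpha)$ such that any automorphism fixing it pointwise fixes $\Per(\alpha)$ pointwise. Some power of $\alpha$ does so.
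\end{proof}

\begin{lem}\label{roots}
For every $h\geq1$ there is an integer $N\geq1$ with the following property. Let $V\leq G$ be a subgroup with $V\cap\Gamma$ finite. If $V$ contains an element of height between $1$ and $h$, and also some positive power of $t$, then $t^N\in V$.
\end{lem}

\begin{proof}
Put $b=\mu(\Gamma)!$ and $E=V\cap\Gamma$. We have $V=E\rtimes\langle r\rangle$, where $r$ has height $k$ with $1\leq k\leq h$. The element $r^b$ is central in $V$. Set
$$z=r^{bq_0},\qquad \tau=t^{kbq_0},\qquad g=z\tau^{-1}\in\Gamma .$$
Let $t^m\in V$ with $m\geq1$. Both $z$ and $\tau$ commute with $t^m$, so $g\in\Per(\alpha)$. By Lemma \ref{per}, $g$ commutes with $\tau$. Hence $g^m=z^m\tau^{-m}\in E$, so that $g$ has finite order and $g^b=1$. Thus $\tau^b=z^b\in V$, and we may take $N=h!\,b^2q_0$.
\end{proof}

\subsection{Tame automorphisms}

The following is the statement that we prove by induction.

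\begin{defn}
An automorphism $\alpha$ of $\Gamma$ is {\em tame} if it satisfies:
\begin{enumerate}
\item[(T1)] for every affine map whose linear part is a positive power of $\alpha$, every point of $\Gb$ has finite limit set;
\item[(T2)] the periods of the periodic points of $\alpha$ in $\partial\Gamma$ are bounded.
\end{enumerate}
The group $\Gamma$ is {\em tame} if all of its automorphisms are.
\end{defn}

By Remark \ref{omega}, $\alpha$ is tame if and only if some positive power of $\alpha$ is tame. We will often pass to a power for this reason.

\begin{lem}\label{easy}
(1) If a positive power of $\alpha$ is inner, then $\alpha$ is tame. In particular finite and two-ended groups are tame.

\smallskip\noindent
(2) If $\Gamma$ has a tame subgroup of finite index, or a tame quotient by a finite normal subgroup, then $\Gamma$ is tame.
\end{lem}

\begin{proof}
(1) After passing to powers we have $A(x)=gxc$ on $\Gamma$, where each of $g$ and $c$ is trivial or of infinite order. On $\partial\Gamma$ the element $g$ acts trivially or with north-south dynamics. This gives (T2), and (T1) for boundary points.

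For $x\in\Gamma$ write $A^n(x)=g^nc_1^nx$ with $c_1=xcx^{-1}$. This sequence converges if $g$ or $c$ is trivial. Otherwise, if $c_1^{+\infty}\neq g^{-\infty}$, it converges to $g^{+\infty}$. In the remaining case there are $k\geq1$ and $z\in\Gamma$ with $g^k=z^i$ and $c_1^k=z^j$, and $A^{kn}(x)=z^{(i+j)n}x$ converges. Finally, finite and two-ended groups have finite outer automorphism group.

\smallskip\noindent
(2) In both cases the boundary is unchanged, and a power of $\alpha$ preserves the subgroup in question. Let $\Gamma'$ have finite index. A power $B$ of a given affine map preserves each coset $\Gamma'g$. The map $x\mapsto B(xg)g^{-1}$ is then an affine map of $\Gamma'$, and the claim follows. If $E$ is finite and normal, an affine orbit in $\Gamma$ maps to an affine orbit in $\Gamma/E$. Either both are finite, or they have the same limit set.
\end{proof}

\section{Iterated products and invariant trees}\label{sec-trees}

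In this section $G$ acts without inversions on a simplicial tree $T$. We assume that $\Gamma$ acts minimally, with quasiconvex edge stabilizers. Then $\Gamma\backslash T$ is finite, and the vertex stabilizers are quasiconvex \cite[Proposition 1.2]{Bo}. For a vertex or edge $c$ we write $\Gamma_c$ and $G_c$ for the two stabilizers. Since $t$ permutes the finitely many $\Gamma$-orbits, each $G_c$ contains an element of positive height, bounded independently of $c$.

We make two further assumptions:
\begin{enumerate}
\item[(A)] if $t^m$ fixes a vertex $v$, with $m\geq1$, then the restriction of $\alpha^m$ to $\Gamma_v$ is tame;
\item[(B)] there is an integer $N\geq1$ such that every $t$-periodic edge $e$ with $\Gamma_e$ non-elementary has an endpoint fixed by $t^N$.
\end{enumerate}
Here elementary means finite or two-ended. Our aim is to show that $\alpha$ is tame. This is (A) if $T$ is a point, so we suppose that it is not.

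\subsection{Half-spaces}

Fix a vertex $u$. Let $T_0$ be a finite subtree which contains $u$ and its translates by the generators, and which contains a vertex or edge from each $\Gamma$-orbit. For a vertex or edge $c$ put
$$W(c)=\{g\in\Gamma\mid c\subset gT_0\}.$$
This is a non-empty finite union of cosets $\Gamma_cg$, and it depends $\Gamma$-equivariantly on $c$. The sets $W(c)$ are therefore uniformly quasiconvex. Each element of $\Gamma$ lies in a bounded number of them.

A vertex or an end of $T$ lies {\em behind} an oriented edge $e$ if it is on the side of $e$ containing the terminal vertex. We define
$$U_e=\{g\in\Gamma\mid gu \text{ lies behind } e\},\qquad \Lambda_e=\overline{U}_e\cap\partial\Gamma .$$
By minimality $U_e$ is non-empty. Every path in the Cayley graph from $U_e$ to its complement meets $W(e)$.

The set $U_e$ is $\Gamma_e$-invariant, and a change of $u$ alters it only by finitely many cosets $\Gamma_eg$. So $\Lambda_e$ does not depend on $u$. It follows that $\alpha(\Lambda_e)=\Lambda_{te}$, and that $\partial\Gamma_v\subset\Lambda_e$ for every vertex $v$ behind $e$.

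\begin{lem}\label{halfspaces}
(1) Let $e_1,e_2,\dots$ be pairwise distinct edges, all oriented away from some vertex. Then the diameter of $\overline U_{e_n}$ in $\Gb$ tends to $0$.

\smallskip\noindent
(2) The number of edges $e$ for which $\partial\Gamma_e$ contains a given point of $\partial\Gamma$ is uniformly bounded.

\smallskip\noindent
(3) For each $m\geq1$, the vertices fixed by $t^m$ form finitely many orbits under $\Fix(\alpha^m)$.
\end{lem}

\begin{proof}
(1) We have $d(1,W(e_n))\to\infty$. For large $n$ the identity is not in $U_{e_n}$, and so also $d(1,U_{e_n})\to\infty$. A geodesic with endpoints in $U_{e_n}$ lies in the union of $U_{e_n}$ and a uniform neighbourhood of $W(e_n)$. Hence the distance from $1$ to all such geodesics tends to infinity, which is the claim.

\smallskip\noindent
(2) If $X\in\partial\Gamma_e$, a geodesic ray to $X$ eventually stays uniformly close to $W(e)$. Given finitely many such edges, a single ball of uniform radius therefore meets all the corresponding sets $W(e)$.

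\smallskip\noindent
(3) This is Cooper's argument \cite{Co}. We may take $m=1$. Let $tv=v$, and let $x_v$ be a point of $W(v)$ nearest to $1$. The set $\alpha(W(v))=\{g\mid v\in g\,tT_0\}$ is at uniformly bounded Hausdorff distance from $W(v)$. Since $\alpha$ fixes $1$ and coarsely preserves projections, $d(x_v,\alpha(x_v))$ is bounded independently of $v$. Thus $x_v^{-1}\alpha(x_v)$ takes finitely many values. If $x^{-1}\alpha(x)=y^{-1}\alpha(y)$, then $yx^{-1}\in\Fix(\alpha)$. So the $x_v$ lie in finitely many cosets $\Fix(\alpha)x$, and the claim follows from $v\in x_vT_0$.
\end{proof}

\subsection{Periodic vertices and edges}

\begin{lem}\label{periods}
(1) For each $m\geq1$, the periodic points of $\alpha$ which lie in $\partial\Gamma_v$ for some vertex $v$ fixed by $t^m$ have bounded period.

\smallskip\noindent
(2) The $t$-periodic edges of $T$ have bounded period.
\end{lem}

\begin{proof}
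(1) Translation by an element of $\Fix(\alpha^m)$ commutes with $\alpha^m$ on $\partial\Gamma$. By Lemma \ref{halfspaces} (3) only finitely many vertices need to be considered, and to these we apply (A).

\smallskip\noindent
(2) Let $e$ be periodic. If $\Gamma_e$ is finite, apply Lemma \ref{roots} to $V=G_e$.

Otherwise we claim that $\partial\Gamma_e$ contains a point $X$ fixed by $\alpha^k$, for some $k\geq1$ independent of $e$. If $\Gamma_e$ is two-ended, some power of $\alpha$ fixes an element $z\in\Gamma_e$ of infinite order. Then $X=z^{+\infty}$ is fixed by $\alpha^{q_0}$, by Lemma \ref{per}. If $\Gamma_e$ is non-elementary, (B) gives an endpoint $v$ of $e$ fixed by $t^N$. The non-empty closed set $\partial\Gamma_e\subset\partial\Gamma_v$ is invariant under a power of $\alpha$. By (A) it contains a periodic point, whose period is bounded by part (1). This proves the claim.

Now $X\in\partial\Gamma_{e'}$ for each of the edges $e'=t^{kn}e$. By Lemma \ref{halfspaces} (2), the number of these edges is bounded.
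\end{proof}

\subsection{Convergence of orbits}

\begin{prop}\label{tree}
Under the assumptions of this section, $\alpha$ is tame.
\end{prop}

\begin{proof}
By Lemma \ref{periods} (2) we may pass to a power and assume that $t$ fixes all of its periodic edges. This assumption and (A) are inherited by the powers of $t$. For (T1) it is therefore enough to consider an affine map $A(x)=\alpha(x)a$. Put $s=a^{-1}t$ and fix $x\in\Gb$.

\smallskip\noindent
(1) We first associate to $x$ a vertex or end $p$ of $T$, such that
\begin{equation}\label{behind}
A^n(x)\in\overline U_{t^ne}\quad\text{for all large $n$, whenever $p$ lies behind $e$.}
\end{equation}

Let $x\in\partial\Gamma$, and let $(g_k)$ be a geodesic ray to $x$. If it meets some $W(v)$ infinitely often, then $x\in\partial\Gamma_v$ and we put $p=v$. If not, the path in $T$ through the vertices $g_ku$ visits each vertex finitely often. It then converges to an end, which we call $p$. In both cases $x\in\Lambda_e$ whenever $p$ lies behind $e$, and (\ref{behind}) follows.

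Let $x\in\Gamma$. By (\ref{iterate}) we have $A^n(x)u=t^n(xs^{-n}u)$. If $s$ fixes a vertex, we take it as the base vertex $u$ and put $p=xu$. If $s$ acts hyperbolically on $T$, we let $p$ be the end $\lim xs^{-n}u$, which does not depend on $u$. Again (\ref{behind}) holds. In both cases we write $s_1=xsx^{-1}$, so that $A^n(x)=t^ns_1^{-n}x$.

\smallskip\noindent
(2) Suppose that $t$ fixes a vertex, and consider the path from this vertex to $p$. There are three possibilities.

(a) The path is finite and fixed by $t$. If $x\in\partial\Gamma$, then $x\in\partial\Gamma_p$ and (A) applies. If $x\in\Gamma$, then $t$ and $s_1$ both fix $p$. So $t^ns_1^{-n}$ is the orbit of $1$ under the affine map $y\mapsto\alpha(y)\,ts_1^{-1}$ of $\Gamma_p$, and (A) applies again.

(b) The path is an infinite ray fixed by $t$. By (\ref{behind}) and Lemma \ref{halfspaces} (1), the sequence $A^n(x)$ converges to the unique point common to the sets $\overline U_e$ along this ray.

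(c) The path has a first edge $e$ that is not fixed by $t$. Its initial vertex $v$ is fixed, and the edges $t^ne$ are pairwise distinct. Choose $r\in G_e$ of height $k\geq1$. Then $\delta=t^kr^{-1}\in\Gamma_v$ is a correction term for $e$, in the sense that $t^ke=\delta e$. Its iterated products
$$g_n=t^{kn}r^{-n}=\alpha^{k(n-1)}(\delta)\cdots\alpha^k(\delta)\,\delta\in\Gamma_v$$
satisfy $t^{kn}e=g_ne$. In particular they are pairwise distinct. Fix $g\in U_e$. For large $n$, both $g_ng$ and $A^{kn}(x)$ lie in $\overline U_{t^{kn}e}$. By Lemma \ref{halfspaces} (1), the sequences $A^{kn}(x)$ and $g_n$ have the same accumulation points. These form a finite subset of $\partial\Gamma_v$, by (A).

\smallskip\noindent
(3) Suppose that $t$ acts hyperbolically on $T$, with repelling end $\xi$. If $p\neq\xi$, then $p$ lies behind some edge $e$ of the axis which is oriented away from $\xi$. The sets $\overline U_{t^ne}$ are nested, so $A^n(x)$ converges by (\ref{behind}) and Lemma \ref{halfspaces} (1).

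If $p=\xi$ and $x\in\partial\Gamma$, then $x$ is the only point common to the sets $\Lambda_e$ with $\xi$ behind $e$. Hence $x$ is fixed by $\alpha$.

If $p=\xi$ and $x\in\Gamma$, then the axes of $t$ and $s_1$ share a ray $\rho$ going to $\xi$. Choose $u$ so that $xu$ lies on $\rho$. Writing $\ell$ for translation length, $A^n(x)u=t^ns_1^{-n}xu$ is the point on the axis of $t$ at signed distance $n(\ell(t)-\ell(s_1))$ from $xu$. If $\ell(t)\neq\ell(s_1)$, these points tend to an end, and $A^n(x)$ converges by Lemma \ref{halfspaces} (1).

If $\ell(t)=\ell(s_1)$, all the elements $t^ns_1^{-n}$ lie in the pointwise stabilizer $E\leq\Gamma$ of $\rho$. The group $E$ preserves $U_e$ for each edge $e$ of $\rho$. So it has at most one accumulation point in $\partial\Gamma$, and is therefore finite. Thus the orbit of $x$ is finite. This completes the proof of (T1).

\smallskip\noindent
(4) Let $x\in\partial\Gamma$ be periodic. In cases (2b) and (3) its orbit converges, so $x$ is fixed. In cases (2a) and (2c) it lies in $\partial\Gamma_v$ for a vertex $v$ fixed by $t$. Now (T2) follows from Lemma \ref{periods} (1).
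\end{proof}

\section{Pseudo-orbits and Morse subgroups}\label{sec-morse}

A subgroup $L$ of a finitely generated group is {\em Morse} if every quasi-geodesic with endpoints in $L$ stays within a distance of $L$ that depends only on the quasi-geodesic constants.

In this section $H\leq\Gamma$ is a quasiconvex subgroup, possibly trivial, with $\alpha(H)=H$. We assume that $\widehat H=H\rtimes\langle t\rangle$ is Morse in $G$. This assumption is preserved when $\alpha$ is replaced by a non-zero power, since both groups are then replaced by subgroups of finite index.

\subsection{A trapping property}

\begin{defn}
A finite or infinite sequence $(z_n)$ in $\Gamma$ is a {\em $K$-pseudo-orbit} if $d(\alpha(z_n),z_{n+1})\leq K$ and $d(z_n,\alpha^{-1}(z_{n+1}))\leq K$ for all $n$.
\end{defn}

An affine orbit in $\Gamma$ with linear part $\alpha$ is a pseudo-orbit. If $(z_n)$ is a $K$-pseudo-orbit and $h\in H$, then so is $(\alpha^n(h)z_n)$, and its terms are at the same distances from $H$.

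\begin{lem}\label{trap}
For every $K$ there is a constant $D(K)$ with the following properties.

\smallskip\noindent
(1) Let $z_0,\dots,z_n$ be a $K$-pseudo-orbit with $d(z_0,H)\leq R$, $d(z_n,H)\leq R'$ and $n\geq2(R+R')$. Then $d(z_k,H)\leq D(K)$ for $R\leq k\leq n-R'$.

\smallskip\noindent
(2) An infinite $K$-pseudo-orbit $(z_n)_{n\geq0}$ satisfies either $d(z_n,H)\to\infty$, or $d(z_n,H)\leq D(K)$ for all $n\geq d(z_0,H)$.
\end{lem}

\begin{proof}
Part (2) follows from part (1). For (1), let $d_G$ be the word metric on $G$ given by $t$ and the generators of $\Gamma$, and put $\sigma_k=t^{-k}z_k$. Then
$$|k-l|\leq d_G(\sigma_k,\sigma_l)\leq(K+1)|k-l| .$$
Choose $y,y'\in\widehat H$, of heights $0$ and $-n$, with $d_G(y,\sigma_0)\leq R$ and $d_G(y',\sigma_n)\leq R'$. Let $\sigma_i$ and $\sigma_j$ be terms nearest to $y$ and to $y'$ respectively. Comparing heights gives $i\leq R$ and $j\geq n-R'$.

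Consider the sequence formed by the vertices of a geodesic from $y$ to $\sigma_i$, then by $\sigma_i,\dots,\sigma_j$, and then by the vertices of a geodesic from $\sigma_j$ to $y'$. Consecutive terms are at distance at most $K+1$. We check that the number of steps between two terms is at most three times their distance.

Let $w$ lie on the first geodesic and let $i\leq k\leq j$. The choice of $i$ gives $d_G(w,\sigma_i)\leq d_G(w,\sigma_k)$. Hence $k-i\leq2d_G(w,\sigma_k)$, and the estimate follows. The last geodesic is treated in the same way. A vertex of the first geodesic and a vertex of the last are at distance at least $n-R-R'\geq n/2$, and at most $n+R+R'\leq3n/2$ steps apart. The other cases are immediate.

The sequence is thus a quasi-geodesic with endpoints in $\widehat H$ and constants depending only on $K$. So $d_G(z_k,\widehat H)=d_G(\sigma_k,\widehat H)$ is bounded in terms of $K$ for $i\leq k\leq j$. Finally, a bounded neighbourhood of $\widehat H$ in $G$ meets $\Gamma$ in finitely many cosets $Hg$.
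\end{proof}

\subsection{Normal rays and threads}

Put $\Omega=\Gb\smallsetminus\partial H$. The action of $H$ on $\Omega$ is properly discontinuous and cocompact, so that $M=H\backslash\Omega$ is compact and metrizable. An affine map with linear part $\alpha$ induces a homeomorphism of $M$.

A {\em normal ray} to $x\in\Omega$ is a geodesic segment or ray $\gamma$, ending at $x$, with $d(\gamma(r),H)=r$ for all $r$. Its initial point is a nearest point projection of $x$ to $H$.

\begin{rem}\label{normal}
The following are standard properties of projections to a quasiconvex set. The constant $C$ depends only on $\Gamma$, $H$ and $\alpha$, and in (2) also on $K$.

\smallskip\noindent
(1) Every $x\in\Omega$ has a normal ray, and every geodesic from a point of $H$ to $x$ passes within $C$ of its initial point. Two normal rays to $x$ are at Hausdorff distance at most $C$. If $x$ varies in a compact subset of $\Omega$, the initial points stay in a bounded set.

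\smallskip\noindent
(2) Let $x,x'$ be consecutive terms of a $K$-pseudo-orbit, or let $x\in\partial\Gamma\smallsetminus\partial H$ and $x'=\alpha(x)$. If $\gamma$ and $\gamma'$ are normal rays to $x$ and $x'$, then $\alpha(\gamma)$ and $\gamma'$ are at Hausdorff distance at most $C$, and so are their initial points. The same holds for $\gamma$ and $\alpha^{-1}(\gamma')$.

\smallskip\noindent
(3) Let $x_j\to Y\in\partial\Gamma\smallsetminus\partial H$, and let $y$ lie on a normal ray to $Y$. Then for large $j$ the point $y$ is within $C$ of every normal ray to $x_j$. Indeed, these rays subconverge to normal rays to $Y$.

\smallskip\noindent
(4) For distinct $X,Y\in\partial\Gamma\smallsetminus\partial H$, choose a normal ray $\gamma$ to $X$. Let $z(X,Y)$ be a vertex of $\gamma$ which is a centre of the triangle with corners $\gamma(0),X,Y$. It is well defined up to distance $C$. If a normal ray to $X$ meets a normal ray to $Y$ at distance $r$ from $H$, then $d(z(X,Y),H)\geq r-C$. Conversely, if $d(z(X,Y),H)>C$, then normal rays to $X$ and to $Y$ start within $C$ of each other.
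\end{rem}

Since $\alpha$ coarsely preserves projections and centres, there is a constant $K_0$ such that $(z(\alpha^nX,\alpha^nY))_{n\in\Z}$ is a $K_0$-pseudo-orbit for all distinct $X,Y\in\partial\Gamma\smallsetminus\partial H$. We fix such a constant.

\begin{defn}
A {\em thread} of $X\in\partial\Gamma\smallsetminus\partial H$ is a $K_0$-pseudo-orbit $(z_n)_{n\in\Z}$ such that each $z_n$ lies on a normal ray to $\alpha^n(X)$.

We denote by $Z^+$ the set of those $X\in\partial\Gamma\smallsetminus\partial H$ for which no thread satisfies $d(z_n,H)\to\infty$ as $n\to+\infty$. The set $Z^-$ is defined in the same way with $n\to-\infty$.
\end{defn}

Both sets are invariant under $H$ and under $\alpha$. They are exchanged when $\alpha$ is replaced by $\alpha^{-1}$.

\begin{lem}\label{finite}
Each of $Z^+$ and $Z^-$ consists of finitely many $H$-orbits.
\end{lem}

\begin{proof}
By symmetry it suffices to treat $Z^+$. Let $X_1,\dots,X_m\in Z^+$ lie in distinct $H$-orbits. For $i\neq j$, Remark \ref{normal} (4) shows that $d(z(X_i,hX_j),H)>C$ for only finitely many $h\in H$. So there is an integer $R$ with
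$$d(z(X_i,hX_j),H)\leq R\qquad\text{for all } i\neq j \text{ and all } h\in H .$$
The points $z(\alpha^n(X_i),\alpha^n(hX_j))$ form a thread of $X_i\in Z^+$. By Lemma \ref{trap} (2), its term of index $R$ is within $D(K_0)$ of $H$. Put $Y_i=\alpha^R(X_i)$. As $\alpha^R(H)=H$, we obtain
$$d(z(Y_i,hY_j),H)\leq D(K_0)\qquad\text{for all } i\neq j\text{ and all } h\in H .$$
Choose a normal ray to each $Y_i$, and translate it by an element of $H$ so that it starts at $1$. Fix an integer $r>D(K_0)+C$. By Remark \ref{normal} (4), these $m$ rays cross the sphere of radius $r$ about $1$ in distinct points. This bounds $m$ independently of the $X_i$.
\end{proof}

\begin{lem}\label{limits}
Let $A$ be an affine map with linear part $\alpha$. Then the limit set in $M$ of any $x\in\Omega$ is finite. If $x\in\partial\Gamma$, it is contained in the image of $Z^+\cup Z^-$.
\end{lem}

\begin{proof}
Put $x_n=A^n(x)$. If $x\in Z^+$, the claim follows from Lemma \ref{finite}. If $x\in\Gamma$ and $d(x_n,H)$ is bounded, the orbit is finite in $M$.

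In all other cases there are normal rays $\gamma_n$ to $x_n$ and a pseudo-orbit $(z_n)_{n\geq0}$ with $z_n\in\gamma_n$ and $d(z_n,H)\to\infty$. For $x\in\partial\Gamma$ this is the definition of $Z^+$. For $x\in\Gamma$ we take $z_n=x_n$ and use Lemma \ref{trap} (2). We show that the limit set then lies in the image of $Z^-$, which is finite by Lemma \ref{finite}.

Let $\gamma_n'$ be the initial segment of $\gamma_n$ up to $z_n$. It is a normal ray to $z_n$. By Remark \ref{normal} (2), $\alpha^{-1}$ maps $\gamma_{n+1}'$ into a uniform neighbourhood of $\gamma'_n$. Going back one step at a time, we find a constant $K_1$ with the following property:
\begin{equation}\label{reach}
\begin{array}{c}
\text{every vertex of $\gamma'_n$ is the last term of a $K_1$-pseudo-orbit $w_0,\dots,w_n$}\\
\text{with } d(w_0,H)\leq R:=d(z_0,H).
\end{array}
\end{equation}

Now let $Y=\lim h_jx_{n_j}\in\Omega$, with $h_j\in H$ and $n_j\to\infty$. Then $Y\in\partial\Gamma$. Let $(y_n)$ be a thread of $Y$, put $R'=d(y_0,H)$, and fix $k\geq R'$. Applying $A^{-k}$ gives
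$$\alpha^{-k}(h_j)\,x_{n_j-k}\longrightarrow\alpha^{-k}(Y).$$
By Remark \ref{normal} (3), for large $j$ the point $y_{-k}$ is within $C$ of the ray $\alpha^{-k}(h_j)\gamma_{n_j-k}$. Since the length of $\gamma'_{n_j-k}$ tends to infinity, $y_{-k}$ is in fact within $C$ of $\alpha^{-k}(h_j)\gamma'_{n_j-k}$.

Take the pseudo-orbit given by (\ref{reach}), translate it accordingly, and replace its last term by $y_{-k},\dots,y_0$. The result is a $K_2$-pseudo-orbit with $n_j$ steps which starts within $R$ of $H$ and ends with $y_{-k},\dots,y_0$. The constant $K_2$ depends neither on $j$ nor on $k$. For large $j$, Lemma \ref{trap} (1) yields $d(y_{-k},H)\leq D(K_2)$. This holds for all $k\geq R'$ and for every thread of $Y$. Hence $Y\in Z^-$.
\end{proof}

\subsection{Correction terms at limit points}

\begin{prop}\label{morse}
Under the assumptions of this section, if the restriction of $\alpha$ to $H$ is tame, then $\alpha$ is tame.
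\end{prop}

\begin{proof}
The assumptions pass to powers, so for (T1) we may consider an affine map $A$ with linear part $\alpha$. Points of $\partial H$ have finite limit set by hypothesis. Let $x\in\Omega$.

By Lemma \ref{limits} and Remark \ref{omega}, there is an integer $k\geq1$ such that $A^{kn}(x)$ converges in $M$ to a fixed point of $A^k$. Thus there are $Y\in\Omega$ and $\delta,g_n\in H$ with
$$A^k(Y)=\delta Y,\qquad A^{kn}(x)=g_ny_n,\qquad y_n\to Y .$$
The element $\delta$ plays the part of the correction term. Consider the affine map $B(g)=\alpha^k(g)\delta$ of $H$. We have
$$g_{n+1}y_{n+1}=\alpha^k(g_n)A^k(y_n)=B(g_n)\cdot\delta^{-1}A^k(y_n),$$
and both $y_{n+1}$ and $\delta^{-1}A^k(y_n)$ tend to $Y$. Let $E$ be the stabilizer of $Y$ in $H$. By proper discontinuity $E$ is finite, and $g_{n+1}\in B(g_n)E$ for all $n$ beyond some $n_0$.

Since $\alpha^k(E)=\delta E\delta^{-1}$, we have $B(gE)=B(g)E$ for all $g\in H$. So $g_nE=B^{n-n_0}(g_{n_0})E$ for $n\geq n_0$. After multiplying $g_n$ and $y_n$ by elements of $E$, which does not affect the convergence $y_n\to Y$, we may assume that
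$$g_n=B^{n-n_0}(g_{n_0})\qquad(n\geq n_0).$$

If this orbit of $B$ is finite, the accumulation points of $g_ny_n$ are among the finitely many points $g_nY$. Otherwise $d(1,g_n)\to\infty$. By Remark \ref{normal} (1), a geodesic from $1$ to $g_ny_n$ passes at bounded distance from $g_n$. So $g_ny_n$ and $g_n$ have the same accumulation points, and these are finite in number because $\alpha$ is tame on $H$. This proves (T1).

Periodic points in $\partial H$ have bounded period by hypothesis. A periodic point $X\in\partial\Gamma\smallsetminus\partial H$ belongs to its own limit set, so $X\in Z^+\cup Z^-$ by Lemma \ref{limits}. Let $V$ be the stabilizer of $X$ in $\widehat H$. By Lemma \ref{finite}, it contains an element of positive height bounded independently of $X$. The group $V\cap\Gamma$ is the stabilizer of $X$ in $H$, which is finite. Lemma \ref{roots} now gives (T2).
\end{proof}

\begin{cor}\label{relhyp}
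Suppose that $G$ is hyperbolic relative to a finite, possibly empty, family of subgroups whose intersections with $\Gamma$ are quasiconvex and tame. Then $\alpha$ is tame.
\end{cor}

\begin{proof}
Peripheral subgroups are Morse \cite[Lemma 4.15]{DS}. If $t$ lies in a conjugate $L$ of one of them, put $H=L\cap\Gamma$. Then $L=H\rtimes\langle t\rangle$, and Proposition \ref{morse} applies. Otherwise $\langle t\rangle$ has finite index in a subgroup which can be added to the peripheral family \cite[Corollary 1.7]{Os}. So $\langle t\rangle$ is Morse, and Proposition \ref{morse} applies with $H=\{1\}$.
\end{proof}

\section{Free products and one-ended groups}

\subsection{Free products}

Let $\Gamma=A_1*\dots*A_k*F_r$, with $F_r$ free of rank $r$. The conjugacy classes of the $A_i$ form a {\em free factor system}. It is {\em proper} unless $(k,r)=(1,0)$, and {\em sporadic} if $k+r\leq1$ or if $(k,r)$ is $(2,0)$ or $(1,1)$.

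A subgroup $P\leq\Gamma$ inherits a Kurosh decomposition, into non-trivial intersections with conjugates of the $A_i$ and a free group. Its {\em Kurosh rank} is the number of the former plus the rank of the latter.

We use the following theorem of Dahmani and Krishna \cite[\S\S1--2]{DK}, which extends earlier work of Dahmani and Li \cite{DL}. The groups $P_j$ in it are the maximal subgroups of polynomial growth with respect to the Bass--Serre tree. They are the non-trivial point stabilizers of an $\mathbb R$-tree with trivial arc stabilizers, and (2) is the rank bound of Horbez \cite{Ho} for such trees.

\begin{thm}[\cite{DK}]\label{DK}
Let $\Gamma=A_1*\dots*A_k*F_r$ be a non-sporadic decomposition with each $A_i$ infinite and finitely generated. Let $\alpha\in\Aut(\Gamma)$ preserve the conjugacy class of each $A_i$, and suppose that no positive power of $\alpha$ preserves a strictly larger proper free factor system. Then, after replacing $\alpha$ by a positive power, there is a finite malnormal family of subgroups $P_j\leq\Gamma$, each preserved by $\alpha$ up to conjugacy, such that:
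\begin{enumerate}
\item each $A_i$ is conjugate into some $P_j$;
\item each $P_j$ has Kurosh rank less than $k+r$;
\item $G$ is hyperbolic relative to the suspensions of the $P_j$, that is, to their normalizers in $G$.
\end{enumerate}
\end{thm}

\begin{prop}\label{freeprod}
If all factors in a Grushko decomposition of the hyperbolic group $\Gamma$ are tame, then $\Gamma$ is tame. In particular virtually free groups are tame.
\end{prop}

\begin{proof}
The last assertion follows from the first by Lemma \ref{easy}. For the first, pass to the kernel of the projection onto the direct product of the finite factors. By Lemma \ref{easy} (2) and the Kurosh subgroup theorem, we may thus assume that all Grushko factors are infinite. We argue by induction on their number $\kappa(\Gamma)$, infinite cyclic factors included. There is nothing to prove if $\kappa(\Gamma)\leq1$.

Let $\kappa(\Gamma)\geq2$ and $\alpha\in\Aut(\Gamma)$. The non-cyclic Grushko factors define a proper invariant free factor system, possibly empty. Chains of systems containing it have bounded length. So it is contained in a proper system which is maximal among those preserved by a positive power of $\alpha$. Write $\Gamma=A_1*\dots*A_k*F_r$ accordingly, and pass to a power of $\alpha$ which preserves the conjugacy class of each $A_i$. The $A_i$ are tame by induction.

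If the system is sporadic, then $\Gamma=A_1*A_2$ or $\Gamma=A_1*\Z$. The Bass--Serre tree of the corresponding one-edge free splitting is then invariant under $\alpha$. After passing to $\alpha^2$, the mapping torus acts on it without inversions. Condition (A) holds and (B) is vacuous, so Proposition \ref{tree} applies.

Otherwise we apply Theorem \ref{DK}. Let $P$ be one of the $P_j$. By (1) and malnormality, a conjugate of $A_i$ which meets $P$ non-trivially is contained in $P$, and two such conjugates of the same $A_i$ are conjugate in $P$. Hence
$$P=B_1*\dots*B_m*F_l,\qquad m+l<k+r,$$
where the $B_i$ are conjugates of pairwise distinct groups among $A_1,\dots,A_k$. In the Bass--Serre tree, $P$ acts cocompactly on a subtree, and its vertex stabilizers are trivial or full vertex groups. By the normal form theorem $P$ is undistorted, and hence quasiconvex.

The Grushko factors of $P$ are cyclic or conjugate to Grushko factors of $\Gamma$, and
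$$\kappa(P)=m+l+\sum_{i=1}^m(\kappa(B_i)-1)<k+r+\sum_{i=1}^k(\kappa(A_i)-1)=\kappa(\Gamma).$$
So $P$ is tame by induction. By malnormality, the normalizer of $P$ in $G$ meets $\Gamma$ in $P$. Corollary \ref{relhyp} now shows that $\alpha$ is tame.
\end{proof}

\subsection{One-ended groups}

One-ended groups are treated in \cite{LL}. We need the statement for affine maps, and so we include a proof.

\begin{prop}\label{oneended}
One-ended hyperbolic groups are tame.
\end{prop}

\begin{proof}
Suppose first that $\partial\Gamma$ is a circle. Then a quotient of $\Gamma$ by a finite normal subgroup is cocompact Fuchsian \cite{CJ,Ga}. By Lemma \ref{easy} we may assume that $\Gamma$ is the fundamental group of a closed orientable surface. By the Nielsen--Thurston classification, a positive power of $\alpha$ is inner, or reducible, or pseudo-Anosov.

In the first case we use Lemma \ref{easy}. In the second, a power preserves the tree dual to a simple closed curve. Its edge stabilizers are cyclic and its vertex stabilizers are free, so Propositions \ref{tree} and \ref{freeprod} apply. In the third case the mapping torus is hyperbolic, by Thurston's theorem \cite{Ot}, and we use Corollary \ref{relhyp}.

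If $\partial\Gamma$ is not a circle, $\Aut(\Gamma)$ acts on the JSJ tree of Bowditch \cite{Bo}, which may be a point. Its edge stabilizers are two-ended. A vertex stabilizer $\Gamma_v$ is virtually free or rigid, and in the rigid case the automorphisms of $\Gamma$ which fix $v$ induce a finite subgroup of $\Out(\Gamma_v)$; see \cite{Le} or \cite[\S4]{GL15}. Thus (A) holds by Proposition \ref{freeprod} and Lemma \ref{easy}, and (B) is vacuous. We conclude by Proposition \ref{tree}.
\end{proof}

\section{Asymptotically periodic dynamics for hyperbolic groups}

It remains to deal with splittings over non-trivial finite groups. This is the only place where non-elementary edge stabilizers occur.

\begin{thm}\label{alltame}
Every hyperbolic group is tame.
\end{thm}

\begin{proof}
Write $\mu=\mu(\Gamma)$. Let $\nu=\nu(\Gamma)$ be the least order of a finite subgroup over which $\Gamma$ splits non-trivially, and put $\nu=\mu+1$ if there is none. We argue by induction on $\mu$, and for fixed $\mu$ by descending induction on $\nu$.

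If $\nu=\mu+1$, then $\Gamma$ is finite or one-ended by Stallings' theorem. It is tame by Lemma \ref{easy} or Proposition \ref{oneended}. If $\nu=1$, each Grushko factor is infinite cyclic or precedes $\Gamma$ in the induction, and Proposition \ref{freeprod} applies.

Let $1<\nu\leq\mu$. By accessibility \cite{Du}, $\Gamma$ acts minimally on a tree $S$ whose edge stabilizers have order $\nu$ and whose vertex stabilizers do not split over any subgroup of order at most $\nu$. These vertex stabilizers are quasiconvex, and they are tame by induction. All such trees have the same elliptic subgroups.

Let $T$ be the tree of cylinders of $S$ for the relation of equality between edge stabilizers \cite{GL11}. It has two kinds of vertices: the subgroups $E$ which occur as edge stabilizers of $S$, and the vertices $v$ of $S$ which are fixed by at least two of these subgroups. An edge joins $E$ to $v$ when $E\leq\Gamma_v$. By \cite{GL11}, the tree $T$ is minimal (possibly a point) and depends only on the elliptic subgroups of $S$. So $G$ acts on it, with $t$ sending the vertex $E$ to $\alpha(E)$.

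The stabilizer in $\Gamma$ of the vertex $E$ is its normalizer $N(E)$. This subgroup is quasiconvex, since it contains the centralizer of $E$ with finite index. Hence the edge stabilizers $\Gamma_v\cap N(E)$ are quasiconvex. We have $\mu(N(E)/E)\leq\mu/\nu<\mu$, so $N(E)$ is tame by induction and Lemma \ref{easy} (2). Thus (A) holds.

Every $t$-periodic edge has an endpoint $E$ which is preserved by a power of $\alpha$. As $E$ is finite, it lies in $\Per(\alpha)$. By Lemma \ref{per} the vertex $E$ is fixed by $t^{q_0}$. This is (B), and Proposition \ref{tree} shows that $\alpha$ is tame.
\end{proof}

The next statement contains both Theorem \ref{main} and Theorem \ref{main-products}.

\begin{thm}\label{affine}
For every affine map $A$ of a hyperbolic group $\Gamma$ there is an integer $q\geq1$ such that $A^{qn}(x)$ converges for every $x\in\Gb$.
\end{thm}

\begin{proof}
Let $\alpha$ be the linear part of $A$. By Theorem \ref{alltame} all limit sets are finite. By Remark \ref{omega} it suffices to bound the periods of the periodic points of $A$. On $\partial\Gamma$ this is (T2).

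Suppose that $A$ has a periodic point $y\in\Gamma$, of period $m$. Since $A^n(gy)=\alpha^n(g)A^n(y)$, every periodic point in $\Gamma$ has the form $gy$ with $g\in\Per(\alpha)$. By Lemma \ref{per} its period divides $mq_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{entropy}]
By Theorem \ref{main}, a point which is recurrent under $\alpha^q$ is fixed by $\alpha^q$. The first assertion follows from the Poincar\'e recurrence theorem, and the second from the variational principle.
\end{proof}

Theorem \ref{main} is a statement about pointwise convergence. The convergence can fail to be locally uniform near a non-periodic point, even in a free group, because points of $Z^+$ and of $Z^-$ may have different correction terms.

\begin{example}
On the free group with basis $h,b,c$ consider the automorphism $\alpha$ and its inverse $\beta$, which fix $h$ and satisfy
$$\alpha(b)=h^{-1}bc,\quad\alpha(c)=b,\qquad\qquad\beta(b)=c,\quad\beta(c)=c^{-1}hb .$$
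The word $\alpha^n(b)$ is positive in $h^{-1},b,c$ and begins with $h^{-n}b$.

No cancellation occurs when $\beta$ is iterated on a letter, since letters from $\{b^{\pm1},c^{\pm1}\}$ always alternate with $h^{\pm1}$. Both $\beta^2(b)=c^{-1}hb$ and $\beta^2(c^{-1})=c^{-1}h^{-1}c^{-1}hb$ begin with $c^{-1}$. So the words $u_m=\beta^{2m}(b)$ converge to a boundary point $X$, which begins with $c^{-1}$ and is fixed by $\alpha^2$.

Now put $\psi(g)=h\alpha^2(g)h^{-1}$. Then $\psi^n(X)=h^nX$ tends to $h^{+\infty}$, and $X$ is not periodic. On the other hand, for $n\geq m$ the word
$$\psi^n(u_m)=h^n\alpha^{2(n-m)}(b)h^{-n}$$
begins with $h^{2m-n}b$. So the orbit of each $u_m$ tends to $h^{-\infty}$, and the limit of an orbit does not depend continuously on its starting point at $X$.
\end{example}

\begin{rem}
For free groups the exponent $q$ in Theorem \ref{main} can be bounded in terms of the rank \cite{LL}. The count in Lemma \ref{finite} depends on the Morse constants of $\widehat H$, and hence on $\alpha$. Our argument therefore does not give a bound for $q$ in terms of $\Gamma$ alone.
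\end{rem}

\end{document}
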